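\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\gap}{\operatorname{Gap}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}


\begin{document}

\title[A one-mode proof of the gap comparison]{A one-mode proof of the charge versus neutral gap inequality in fractional quantum Hall systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lemm, Nachtergaele, Warzel and Young that bounds the charge gap of a fractional quantum Hall system on the torus from below in terms of its neutral gap. In a suitable Bloch basis, momentum conservation leaves only one mode that can connect a state with an excess particle to the ground-state space. The fermionic and bosonic bounds then follow from the commutation rule of this mode. A separate Cauchy--Schwarz estimate extends the bosonic bound to both statistics, to incommensurate system sizes, and to general ground-state degeneracy.
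\end{abstract}

\maketitle

\section{Introduction}

A fractional quantum Hall system (FQHS) at maximal filling can be excited by rearranging its particles or by changing their number. The minimal energy costs are the neutral gap and the charge gap. Lemm, Nachtergaele, Warzel and Young \cite{LNWY24,LNWY25} showed that on the torus, translation invariance together with conservation of charge and dipole moment forces an inequality between the two. This note contains two results on their comparison.

\begin{itemize}
\item[(I)] We give a simpler proof of their main result \cite[Theorem~3.4]{LNWY25}, with the same constants. It concerns filling $p/q$ on $L$ orbitals, where $q^2$ divides $L$.
\item[(II)] We show that the bosonic constant of that theorem is valid for both statistics without this commensurability condition. An example shows that the better fermionic constant can fail without it.
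\end{itemize}

The proof of (I) is self-contained and does not use (II).

As in \cite{LNWY25}, we first remove a particle from a ground state above maximal filling and ask how much of the result lies in the ground-state space at maximal filling. The operator identity behind this step, and the resulting monotonicity of the ground-state energy, already appear in \cite{WMS16}. The remaining task is to bound the overlap. In \cite{LNWY24,LNWY25}, which contain the only previous proof known to us, this is done with a $qL\times qL$ many-body Gram matrix. The matrix is split into $q\times q$ blocks, each block is normal ordered, and a translation depending on the matrix entry exhibits the remainder as a second Gram matrix.

We avoid these matrices. Commensurability provides two commuting symmetries that are constant on the whole ground-state space, but take different pairs of values on all $L$ one-particle modes of their joint eigenbasis. In this basis the overlap is a sum with at most one non-zero term. The basis itself is classical: it is a finite version of Zak's representation \cite{Zak67}, used for Landau levels in \cite{WRB13}. Two-dimensional many-body momenta on the torus go back to Haldane \cite{Hal85}; see also \cite{BR12}. Our contribution is their application to the gap comparison.

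Neither (I) nor (II) asserts that the neutral gap stays open as $L\to\infty$. Uniform lower bounds for the first pseudopotential on the sphere were recently obtained by other methods \cite{OAI26,Gao26,SK26}.

\subsection{Organization of the paper}
Section~\ref{sec:general} fixes the notation and reduces the gap comparison to an overlap bound. In Section~\ref{sec:FQHS} we introduce the symmetries of FQHS. We prove (I) in Section~\ref{sec:main} and (II) in Section~\ref{sec:any}.

\section{Removing a particle}\label{sec:general}

\subsection{Setup}
Let $a_x^\dagger,a_x$ be the creation and annihilation operators of spinless fermions or bosons on a finite set $\Lambda$, and let $N=\sum_x a_x^\dagger a_x$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{m=m_0}^{m_1}H^{(m)},\qquad 0\le m_0\le m_1,
\end{equation}
where $H^{(m)}$ is a self-adjoint linear combination of monomials $a_{x_1}^\dagger\cdots a_{x_m}^\dagger a_{y_m}\cdots a_{y_1}$. A subscript $n$ denotes restriction to the $n$-particle sector, and $E_n^{(0)}$ is the lowest eigenvalue of $H_n$. For fermions, only sectors with at most $|\Lambda|$ particles are considered.

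We fix a particle number $n_0$ at which
\begin{equation}\label{eq:pos}
H_{n_0}\ge0,\qquad\text{and}\qquad H^{(m)}_{\max\{m,n_0\}}\ge 0\quad\text{for all } m>m_0 .
\end{equation}
The spectral relations of \cite{LNWY25} are stated for $n_0\ge m_1$, where \eqref{eq:pos} is the positivity hypothesis of that paper. The maximum in \eqref{eq:pos} merely lets us also include terms with $m>n_0$.

We suppose that $H_{n_0}$ is non-zero, so that $n_0\ge m_0$, and that it has a non-trivial kernel. Let $P$ be the orthogonal projection onto this kernel. The neutral gap $\gap_{n_0}$ is the smallest positive eigenvalue of $H_{n_0}$. The charge gap is $E^{(0)}_{n_0+1}+E^{(0)}_{n_0-1}-2E^{(0)}_{n_0}$. It equals $E^{(0)}_{n_0+1}$ if $E^{(0)}_{n_0-1}=0$, as is the case for pseudopotentials.

\subsection{Reduction to an overlap}
For a normalized state $\psi$ of $n_0+1$ particles, define
\begin{equation}\label{eq:w}
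w(\psi):=\sum_{x\in\Lambda}\|Pa_x\psi\|^2 .
\end{equation}
The next lemma is a form of \cite[Theorem~2.1(I)]{LNWY25}, and we include its proof. We keep the dependence on $\psi$ in order to choose a convenient ground state later.

\begin{lemma}\label{lem:remove}
If $\psi$ is any normalized ground state of $H_{n_0+1}$, then for all $n\ge n_0$,
\[
E^{(0)}_{n+1}\ge\frac{n_0+1-w(\psi)}{n_0+1-m_0}\,\gap_{n_0}.
\]
\end{lemma}

\begin{proof}
Let $C$ be a product of $m$ creation operators and $C'$ a product of $m$ annihilation operators. For either statistics, $\sum_x a_x^\dagger CC'a_x=CNC'=(N-m)CC'$. Hence
\begin{equation}\label{eq:id}
\sum_x a_x^\dagger H^{(m)}a_x=(N-m)H^{(m)} .
\end{equation}
For $n\ge m$, this shows that $H_n^{(m)}\ge0$ implies $H_{n+1}^{(m)}\ge0$. For $n<m$ we have $H_n^{(m)}=0$. By \eqref{eq:pos}, therefore, $H_n^{(m)}\ge0$ whenever $m>m_0$ and $n\ge n_0$.

Now let $n\ge n_0$, and let $\psi$ be a normalized ground state of $H_{n+1}$. Summing \eqref{eq:id} over $m$ gives
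\[
(n+1-m_0)\,E^{(0)}_{n+1}\ge\sum_x\langle a_x\psi,H_n\,a_x\psi\rangle .
\]
Since $\sum_x\|a_x\psi\|^2=n+1$, the right side is at least $(n+1)E_n^{(0)}$. Thus $0=E^{(0)}_{n_0}\le E^{(0)}_{n_0+1}\le\cdots$, and only the case $n=n_0$ remains. There we insert $H_{n_0}\ge\gap_{n_0}(1-P)$.
\end{proof}

\section{Fractional Hall systems}\label{sec:FQHS}

On the torus, the orbitals of a Landau level are labeled by $\Lambda=\mathbb Z/L\mathbb Z$. Let $T$ be the unitary translation, and let
\[
U=\exp\Big(\frac{2\pi i}{L}N\Big),\qquad V=\exp\Big(\frac{2\pi i}{L}\sum_{x=1}^L x\,a_x^\dagger a_x\Big)
\]
be the charge and dipole symmetries. The unitary $U$ commutes with $T$ and $V$, and
\begin{equation}\label{eq:sym}
Ta_xT^\dagger=a_{x+1},\qquad Va_xV^\dagger=e^{-2\pi i x/L}a_x,\qquad VT=UTV .
\end{equation}

If $H$ commutes with $T$ and $V$, then so does $P$. Conjugation by $V$ then shows that $\tr(Pa_x^\dagger a_y)=0$ for $x\ne y$. Conjugation by $T$ shows that the diagonal entries are all equal, and they add up to $n_0\tr P$. Consequently,
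\begin{equation}\label{eq:flat}
\tr(Pc^\dagger c)=\frac{n_0\tr P}{L}\sum_x|f(x)|^2\qquad\text{for every } c=\sum_x f(x)a_x .
\end{equation}

The hypotheses of the main theorem are those of \cite[Assumption~3.1]{LNWY25}.

\begin{assum}\label{A}
The Hamiltonian \eqref{eq:H} has the following properties.
\begin{itemize}
\item \textbf{Symmetries.} It commutes with $T$, $U$ and $V$.
\item \textbf{Positivity.} Condition \eqref{eq:pos} holds at an integer $n_0=n_q:=pL/q$, where $1\le p<q$ are coprime.
\item \textbf{Ground states.} There is a normalized eigenvector $\varphi$ of $V$ with $T^q\varphi=\varphi$ such that $\ker H_{n_q}=\spa\{\varphi,T\varphi,\dots,T^{q-1}\varphi\}$.
\end{itemize}
\end{assum}

In particular, $\tr P\le q$, and the prefactor in \eqref{eq:flat} is at most $p$. The $n_q$-particle sector has dimension at least $L$, so $H_{n_q}\neq0$ as soon as $L>q$.

\subsection{Charge and neutral gap at commensurate filling}\label{sec:main}

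\begin{theorem}[Charge vs.\ neutral gap \cite{LNWY25}]\label{thm:main}
Let Assumption~\ref{A} hold with $L=\ell q^2$ for an integer $\ell\ge1$. Then for all $n\ge n_q$,
\begin{align*}
E^{(0)}_{n+1}&\ge\frac{n_q}{n_q+1-m_0}\,\gap_{n_q} &&\text{(fermions)},\\
E^{(0)}_{n+1}&\ge\frac{n_q-p}{n_q+1-m_0}\,\gap_{n_q} &&\text{(bosons)}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:remove} to the ground state provided by Lemma~\ref{lem:one} below.
\end{proof}

The theorem is stated in \cite{LNWY25} for $\ell\ge3$; this restriction is not needed. The following lemma takes the place of the Gram matrix analysis.

\begin{lemma}[One-mode bound]\label{lem:one}
Under the hypotheses of Theorem~\ref{thm:main}, $H_{n_q+1}$ has a normalized ground state $\psi$ with
\[
w(\psi)\le\begin{cases}1&\text{(fermions)},\\ 1+p&\text{(bosons)}.\end{cases}
\]
\end{lemma}

\begin{proof}
Set $A:=T^q$ and $B:=V^{L/q}$. By \eqref{eq:sym}, $BA=U^LAB=AB$, so we may choose the ground state $\psi$ to be a joint eigenvector of $A$ and $B$. On the $n_q$-particle sector, $B$ commutes even with $T$, because there $U^{L/q}=e^{2\pi i n_q/q}=e^{2\pi i p\ell}=1$. Hence all translates of $\varphi$ have the same eigenvalues as $\varphi$, and $\ran P$ lies in a single joint eigenspace of $A$ and $B$.

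A Fourier transform on each residue class modulo $q$ defines the Bloch modes
\[
b_{r,s}:=\sqrt{\frac qL}\,\sum_{j=1}^{L/q}e^{-2\pi i\,sjq/L}\,a_{r+jq},\qquad 1\le r\le q,\quad 1\le s\le L/q .
\]
This change of basis is unitary, so $w(\psi)=\sum_{r,s}\|Pb_{r,s}\psi\|^2$. By \eqref{eq:sym},
\[
Ab_{r,s}A^\dagger=e^{2\pi i\,sq/L}\,b_{r,s},\qquad Bb_{r,s}B^\dagger=e^{-2\pi i\,r/q}\,b_{r,s}.
\]
These $L$ pairs of phases are distinct. The vectors $b_{r,s}\psi$ therefore lie in different joint eigenspaces of $A$ and $B$, and $P$ annihilates all but at most one of them. For a single mode $b=b_{r,s}$ we thus have
\[
w(\psi)=\|Pb\psi\|^2\le\|Pbb^\dagger P\| .
\]
For fermions, $bb^\dagger=1-b^\dagger b\le1$. For bosons, $bb^\dagger=1+b^\dagger b$, so the norm is at most $1+\tr(Pb^\dagger b)\le1+p$ by \eqref{eq:flat}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Only the fact that $\varphi$ is an eigenvector of $T^q$ was used, so the periodicity in Assumption~\ref{A} may be relaxed to periodicity up to a phase.

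\subsection{General system sizes}\label{sec:any}

Without commensurability, the ground states no longer share an eigenvalue of $B$. One can still bound the overlap using \eqref{eq:flat} alone. The Cauchy--Schwarz step below is an instance of the known bound on the partial transpose of a positive matrix by its partial trace; see \cite{Choi17}.

\begin{theorem}\label{thm:any}
In the setting of Section~\ref{sec:general} with $\Lambda=\mathbb Z/L\mathbb Z$, suppose that $H$ commutes with $T$ and $V$, and let $d=\dim\ker H_{n_0}$. Then, for fermions and bosons and for all $n\ge n_0$,
\[
E^{(0)}_{n+1}\ge\frac{n_0\,(1-d/L)}{n_0+1-m_0}\,\gap_{n_0}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:remove}, it is enough to show that $w:=w(\psi)\le1+n_0d/L$ for every normalized $\psi$. Take an orthonormal basis $\varphi_1,\dots,\varphi_d$ of $\ran P$, and put
\[
c_\alpha^\dagger:=\sum_x\langle\varphi_\alpha,a_x\psi\rangle\,a_x^\dagger,\qquad \chi:=\sum_\alpha c_\alpha^\dagger\varphi_\alpha .
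\]
Then $w=\sum_{\alpha,x}|\langle\varphi_\alpha,a_x\psi\rangle|^2=\langle\psi,\chi\rangle$. Normal ordering $c_\alpha c_\beta^\dagger$, with the upper sign for fermions, yields
\begin{align*}
w^2\le\|\chi\|^2&=w\mp\sum_{\alpha,\beta}\langle c_\beta\varphi_\alpha,c_\alpha\varphi_\beta\rangle
\le w+\sum_{\alpha,\beta}\|c_\alpha\varphi_\beta\|^2\\
&=w+\sum_\alpha\tr(Pc_\alpha^\dagger c_\alpha)=\Big(1+\frac{n_0d}{L}\Big)w ,
\end{align*}
where the last step is \eqref{eq:flat}.
\end{proof}

We close with three remarks.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{A} we have $n_qd/L\le p$. The bosonic bound of Theorem~\ref{thm:main} therefore holds for both statistics and every multiple $L>q$ of $q$. For two-body interactions at filling $1/q$, it reads $E^{(0)}_{n_q+1}\ge\gap_{n_q}$.

\item Theorem~\ref{thm:any} gives $H_n>0$ for all $n>n_0$ whenever $d<L$. This contains the incompressibility result \cite[Theorem~3.3]{LNWY25}. It also applies when the degeneracy exceeds $q$, which Assumption~\ref{A} excludes.

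\item The fermionic bound of Theorem~\ref{thm:main} can fail if $q^2\nmid L$. Take $L=6$ and $p/q=1/3$, and write $|xy\cdots\rangle$ for $a_x^\dagger a_y^\dagger\cdots$ applied to the vacuum. Let $P$ project onto the span of the translates of $\varphi=(|02\rangle+|35\rangle)/\sqrt2$, and let $H$ be the two-body operator with $H_2=1-P$. Assumption~\ref{A} holds, and $\gap_2=1$. The state
\[
\psi=\big(3|024\rangle+|435\rangle+|213\rangle+|051\rangle\big)/\sqrt{12}
\]
has squared overlap $2/3$ with each of $a_4^\dagger\varphi$, $a_2^\dagger T\varphi$ and $a_0^\dagger T^2\varphi$. By \eqref{eq:id}, $E_3^{(0)}\le3-w(\psi)\le1$, whereas the fermionic bound would give $E_3^{(0)}\ge2$. The bound of Theorem~\ref{thm:any} is attained in this example.
\end{enumerate}

\end{document}
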